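# A short proof of the entropy formula for permutations with restricted movement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elimelech proved that the entropy of the permutations of $\mathbb Z^d$ with displacements in an affinely independent set depends only on the size of that set. For a triangle in $\mathbb Z^2$, he showed that the entropy and the growth rate of periodic points both equal the Mahler measure of $1+x+y$. We give a short, self-contained proof that uses no dimer theory. The lower bound comes from averaging one determinant, and the upper bound from the norm of one exterior power.

## 1. Statement and background

Write $[n]=\{0,\dots,n-1\}$. Let $\mathbb T$ be the unit circle. Integrals over $\mathbb T^d$ are taken with respect to Haar probability measure.

For a finite nonempty $A\subset\mathbb Z^d$, let $\Omega(A)$ be the set of permutations $\pi$ of $\mathbb Z^d$ with $\pi(u)-u\in A$ for all $u$. We use two counts.

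- For a finite $F\subset\mathbb Z^d$, $b_A(F)$ is the number of distinct restrictions $\pi|_F$ with $\pi\in\Omega(A)$.
- For a subgroup $\Gamma\le\mathbb Z^d$ of finite index, $p_A(\Gamma)$ is the number of $\pi\in\Omega(A)$ whose displacement $\pi(u)-u$ is $\Gamma$-periodic.

The topological entropy of $\Omega(A)$ is
$$h(A)=\lim_Q\frac{\log b_A(Q)}{|Q|},$$
where $Q$ runs over boxes all of whose sides tend to infinity. The existence of the limit is shown in Section 2.1. Put
$$m=\int_{\mathbb T^2}\log|1+x+y|\,dx\,dy=0.3230\ldots$$

**Theorem 1.**

**(a)** For every nonsingular integer $d\times d$ matrix $M$ and every $v\in\mathbb Z^d$, we have $h(MA+v)=h(A)$. In particular, affinely independent subsets of $\mathbb Z^d$ of the same size have the same entropy.

**(b)** If $A\subset\mathbb Z^2$ consists of three non-collinear points, then
$$h(A)=\lim_{n_1,n_2\to\infty}\frac{\log p_A(n_1\mathbb Z\times n_2\mathbb Z)}{n_1n_2}=m .$$
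Moreover, $p_A(\Gamma)\ge e^{m[\mathbb Z^2:\Gamma]}$ for every subgroup $\Gamma$ of finite index.

This contains the main entropy theorem of Elimelech's thesis [2, Theorem 11], together with the two results from which it is deduced there [2, Theorem 2 and Corollary 10]. For $A=\{(0,0),(1,0),(0,1)\}$, the existence of the limit along $n_1=n_2$ had been asked by Schmidt and Strasser [12].

### Previous proofs

Elimelech identifies the permutations for this triangle with dimer covers of the honeycomb lattice. He then uses three outside results:

1. the free energy of dimers on a torus, from Kenyon [6] and Kenyon, Okounkov and Sheffield [7];
2. the equality of topological and periodic entropy, proved by reflecting patterns [12];
3. for affine invariance, the theorem of Balister, Bollobás and Quas on entropy along convex shapes [1].

The first rests on Kasteleyn's sign theorem and his four-determinant formula for the torus [5]. It also requires control of Riemann sums near the zeros of $1+x+y$. A short reflection argument for the second, based on a trick of Kuperberg, is in [6, Lemma 4].

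More recently, Li and Schmidt [8, §5] obtained weighted formulas of this kind by comparing permanents with Fuglede–Kadison determinants. That route needs an analysis of signs, and an approximation of the Fuglede–Kadison determinant by finite determinants (cf. [9]).

### What is new

The contribution is the proof, which is complete in Section 2 and needs none of the results above. Its inputs are the diagonalisation of circulant matrices, elementary exterior algebra, and Jensen's formula.

We avoid counting periodic points exactly, and prove two inequalities instead.

- **The lower bound is proved on a torus.** An inequality in this direction needs no information about signs. Averaging over twists gives the integral exactly, with no limit to take. This also gives the last assertion of (b).
- **The upper bound is proved in a long thin box with free boundary.** No signs occur there, and the only Riemann sum is that of a continuous function of one variable.

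The equality of periodic and topological entropy then follows without any reflection or gluing.

The ingredients are classical. The coset decomposition in Section 2.1 is Elimelech's. The product formula in Section 2.2 is standard in dimer theory [6, 7], and the averaging step is Mahler's bound on the measure of a polynomial by its length [11]. Its limiting form is an instance of the determinant–permanent comparison in [8]. The path picture in Section 2.3 is that of [12, 2]. Counting disjoint paths by exterior powers is the Karlin–McGregor or free-fermion method [4, 10]; see [3, §5] for its use with lozenges on a cylinder.

Section 3 is not needed for Theorem 1. It shows that the same tools, with one count of inversions, also prove the other exact two-dimensional formula of the thesis.

## 2. Proof of Theorem 1

### 2.1. Affine invariance

Suppose that translates of a finite set $F$ tile $\mathbb Z^d$. A large box $Q$ meets at most $(1+o(1))|Q|/|F|$ tiles, and $\pi|_Q$ is determined by the restrictions of $\pi$ to those tiles. Hence
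$$\limsup_Q\frac{\log b_A(Q)}{|Q|}\le\frac{\log b_A(F)}{|F|}.$$
Letting $F$ run over boxes shows that the limit $h(A)$ exists. Thus
$$h(A)\le\frac{\log b_A(F)}{|F|}\qquad\text{whenever translates of }F\text{ tile }\mathbb Z^d. \tag{1}$$

Composing $\pi$ with a translation shows that $b_{A+v}=b_A$, so we may assume $v=0$.

An element of $\Omega(MA)$ preserves each coset $c+M\mathbb Z^d$. Through the parametrisations $u\mapsto c+Mu$, it amounts to an independent choice of an element of $\Omega(A)$ for each coset. Therefore, for all integers $n,q\ge1$,
$$b_{MA}(M[n]^d)=b_A([n]^d),\qquad b_{qA}([qn]^d)=b_A([n]^d)^{q^d}.$$

Translates of $M[n]^d$ tile each coset, so they tile $\mathbb Z^d$. The first identity and (1) therefore give $h(MA)\le h(A)$, for all $M$ and $A$. The second identity gives $h(qA)=h(A)$. With $q=|\det M|$, the matrix $qM^{-1}$ has integer entries, so
$$h(A)=h(qA)=h\big((qM^{-1})MA\big)\le h(MA)\le h(A).$$

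Finally, let $\{v,v+a_1,\dots,v+a_r\}$ be affinely independent. Extend $a_1,\dots,a_r$ to the columns of a nonsingular integer matrix $M$. The set is then $M\Delta_r+v$, where $\Delta_r$ consists of $0$ and the first $r$ unit vectors. This proves (a).

### 2.2. The lower bound

Put $P_A(z)=\sum_{a\in A}z^a$, where $z^a=z_1^{a_1}\cdots z_d^{a_d}$.

**Lemma 2.** *For every finite nonempty $A\subset\mathbb Z^d$ and every subgroup $\Gamma$ of finite index,*
$$\log p_A(\Gamma)\ge[\mathbb Z^d:\Gamma]\int_{\mathbb T^d}\log|P_A|.$$

*Proof.* Let $G=\mathbb Z^d/\Gamma$. For $\omega:G\to A$, the map $u\mapsto u+\omega(u+\Gamma)$ sends each coset of $\Gamma$ bijectively onto a coset. So $p_A(\Gamma)$ is the number of $\omega$ for which $g\mapsto g+\omega(g)$ permutes $G$.

For $z\in\mathbb T^d$, define an operator on $\mathbb C^G$, with standard basis $(e_g)$, by
$$K_ze_g=\sum_{a\in A}z^ae_{g+a}.$$
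Expand $\det K_z$ by linearity in each column. There is one term for each $\omega:G\to A$. It has modulus $1$ if $g\mapsto g+\omega(g)$ is a permutation, and it vanishes otherwise. Hence $|\det K_z|\le p_A(\Gamma)$.

Let $\chi$ run over the $|G|$ points of $\mathbb T^d$ with $\chi^\gamma=1$ for all $\gamma\in\Gamma$. The vectors $\sum_g\chi^{-g}e_g$ form an eigenbasis of $K_z$, with eigenvalues $P_A(\chi z)$. Thus
$$\sum_\chi\log|P_A(\chi z)|\le\log p_A(\Gamma).$$
Integrate over $z$. By translation invariance, every summand has integral $\int\log|P_A|$. ∎

### 2.3. The upper bound

An operator $B$ on $\mathbb C^L$ acts on the exterior algebra $\Lambda\mathbb C^L$ by
$$\Lambda B\,(v_1\wedge\dots\wedge v_r)=Bv_1\wedge\dots\wedge Bv_r .$$
For any orthonormal basis of $\mathbb C^L$, the wedges of its subsets form an orthonormal basis of $\Lambda\mathbb C^L$. So if $B$ has an orthonormal eigenbasis with eigenvalues $\lambda_j$, then $\Lambda B$ has one with eigenvalues $\prod_{j\in J}\lambda_j$, where $J$ runs over all sets of indices. Hence
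$$\|\Lambda B\|=\prod_j\max(1,|\lambda_j|). \tag{2}$$

**Lemma 3.** *Let $A_0=\{(0,0),(0,1),(1,1)\}$, let $n,k\ge1$, and put $L=n+2k$. Then*
$$b_{A_0}([n]\times[k])\le4^L\prod_{\zeta^L=1}\max(1,|1+\zeta|)^k .$$

*Proof.* Let $\pi\in\Omega(A_0)$. The image and the preimage of a non-fixed point are non-fixed. So the non-fixed points form disjoint bi-infinite orbits, which we call paths. At each step a path moves up one row, and right by $0$ or $1$. Paths therefore keep their left-to-right order.

Translate the box to $Q=\{k,\dots,n+k-1\}\times[k]$. Consider the paths that cross row $0$ at a column in $[n+k]$. They include every path that meets $Q$. For $0\le t\le k$, let $S_t\subset[n+k+t]$ be the set of columns they occupy in row $t$.

For sets $S=\{s_1<\dots<s_r\}$ and $S'=\{s'_1<\dots<s'_r\}$, write $S\to S'$ if $s'_i-s_i\in\{0,1\}$ for all $i$. Then
$$S_0\to S_1\to\dots\to S_k,$$
and this chain determines $\pi|_Q$. There are at most $4^L$ pairs $(S_0,S_k)$, so it remains to bound the number of chains with given ends.

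Define $B$ on $\mathbb C^L$ by $Be_j=e_j+e_{j+1}$, with indices modulo $L$. Put $e_S=e_{s_1}\wedge\dots\wedge e_{s_r}$. For $S\subset[L-1]$,
$$\Lambda B\,e_S=(e_{s_1}+e_{s_1+1})\wedge\dots\wedge(e_{s_r}+e_{s_r+1})=\sum_{S':\,S\to S'}e_{S'} .$$
Indeed, no index wraps around, so the indices in each term of the expansion are weakly increasing. The term is zero if two indices coincide, and otherwise it is $+e_{S'}$.

Every chain starting inside $[n+k]$ has $S_t\subset[L-1]$ for $t<k$. So the number of chains from $S_0$ to $S_k$ is
$$\langle(\Lambda B)^ke_{S_0},e_{S_k}\rangle\le\|\Lambda B\|^k .$$
The circulant $B$ has an orthonormal eigenbasis with eigenvalues $1+\zeta$, where $\zeta^L=1$. Now apply (2). ∎

### 2.4. Conclusion

Let $A=\{v,v+a,v+a'\}$ consist of three non-collinear points of $\mathbb Z^2$. By (a), (1) and Lemma 3,
$$h(A)=h(A_0)\le\frac Ln\left(\frac{\log4}{k}+\frac1L\sum_{\zeta^L=1}\log\max(1,|1+\zeta|)\right).$$
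Take $n=k^2$ and let $k\to\infty$. Then $L/n\to1$, and the last term is a Riemann sum of a continuous function. Therefore
$$h(A)\le\int_{\mathbb T}\log\max(1,|1+x|)\,dx=m,$$
where the equality is Jensen's formula $\int_{\mathbb T}\log|c+y|\,dy=\log\max(1,|c|)$.

On the other hand, $z\mapsto(z^a,z^{a'})$ is a surjective endomorphism of $\mathbb T^2$, so it preserves Haar measure. Hence $\int\log|P_A|=m$, and Lemma 2 gives $p_A(\Gamma)\ge e^{m[\mathbb Z^2:\Gamma]}$.

A periodic permutation is determined by its restriction to one period. Thus
$$m\le\frac{\log p_A(n_1\mathbb Z\times n_2\mathbb Z)}{n_1n_2}\le\frac{\log b_A([n_1]\times[n_2])}{n_1n_2}\longrightarrow h(A)\le m .$$
This proves (b) and completes the proof of Theorem 1. ∎

## 3. Complement: nearest-neighbour permutations

Let $A_+=\{(\pm1,0),(0,\pm1)\}$. Let $c(Q)$ be the number of permutations of a box $Q$ with displacements in $A_+$. Put
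$$m_+=\frac12\int_0^1\!\!\int_0^1\log(4-2\cos2\pi s-2\cos2\pi t)\,ds\,dt .$$

**Theorem 4.** *We have $h(A_+)=m_+$, and $n^{-2}\log c([n]^2)\to m_+$ along even $n$.*

For $Q=[n_1]\times[n_2]$, periodic extension gives
$$c(Q)\le p_{A_+}(n_1\mathbb Z\times n_2\mathbb Z)\le b_{A_+}(Q). \tag{3}$$
So the closed and periodic entropies, defined in [2] as upper limits, also equal $m_+$. This is [2, Theorem 9]. The logarithm is missing from the formula in the thesis and is restored in the journal version.

By (3), it suffices to bound $c$ from below and $h$ from above. The matrices used below are the usual Kasteleyn matrices of the square lattice [5, 6], but we prove what we need about them.

### 3.1. The lower bound

Let $n=2l$ and $\delta=\pi/(n+1)$. Let $J$ be the adjacency matrix of the path on $n$ vertices. Its eigenvalues are $2\cos j\delta$ for $1\le j\le n$, that is, $\pm2\sin\big((j-\tfrac12)\delta\big)$ for $1\le j\le l$.

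The determinant of $J\otimes I+i\,I\otimes J$ is a sum of $c([n]^2)$ terms of modulus $1$. Taking the product of its eigenvalues gives
$$\log c([n]^2)\ge2\sum_{j,k=1}^{l}g\big((j-\tfrac12)\delta,(k-\tfrac12)\delta\big),\qquad g(s,t)=\log(4\sin^2s+4\sin^2t).$$

The sum runs over the midpoints of square cells of side $\delta$, which exhaust $(0,\pi/2)^2$ as $n\to\infty$. On this square, $g$ increases in each variable. So its value at the midpoint of the cell containing $(s,t)$ lies between the integrable function $g(s/2,t/2)$ and $\log8$. By dominated convergence,
$$\liminf_{n\text{ even}}\frac{\log c([n]^2)}{n^2}\ge\frac2{\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}g(s,t)\,ds\,dt=m_+ .$$

### 3.2. The upper bound

The map $(x,y)\mapsto(x+y-1,\,x-y)$ sends $D=\{0,1\}^2$ to $A_+$. So $h(A_+)=h(D)$ by Theorem 1(a).

Let $U=[n]^2$ with $n\ge2$. For $\pi\in\Omega(D)$, the set $V=\pi(U)$ satisfies
$$\{1,\dots,n-1\}^2\subset V\subset[n+1]^2 .$$
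There are at most $2^{4n}$ such sets. Fix one, and let $\mathcal F_V$ be the set of bijections $f:U\to V$ with displacements in $D$.

Order $\mathbb Z^2$ by rows from bottom to top, and within each row from left to right. Let $\operatorname{inv}(f)$ be the number of pairs $u<w$ with $f(u)>f(w)$. Let $E(f)$ be the number of $u$ with $f(u)=u+(1,0)$.

**Lemma 5.** *The number $\operatorname{inv}(f)+E(f)$ is the same for all $f\in\mathcal F_V$.*

*Proof.* Call $u$ *flat* if $f(u)$ is in the same row as $u$. Let $u<w$, so that $u+(1,0)\le w$.

- If $u$ is flat, then $f(u)\le u+(1,0)\le w\le f(w)$.
- If $w$ is not flat, then $f(u)\le u+(1,1)\le w+(0,1)\le f(w)$.

So in every inversion, $w$ is flat and $u$ is not.

Put $\rho(x,y)=ny+x$. For $w\in U$, this is the number of elements of $U$ smaller than $w$. For $v\in V$, let $r(v)$ be the number of elements of $V$ smaller than $v$. A flat point $w$ is never the smaller member of an inversion, so it belongs to exactly $\rho(w)-r(f(w))$ inversions. Also, $\rho(f(w))-\rho(w)$ is $1$ if $w$ moves by $(1,0)$, and is $0$ if $w$ is fixed. Hence
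$$\operatorname{inv}(f)+E(f)=\sum_{w\text{ flat}}(\rho-r)(f(w)).$$

The flat points of row $0$ map onto row $0$ of $V$, so their contribution depends only on $V$. For $1\le y\le n-1$, row $y$ of $V$ is an interval, so $\rho-r$ is constant on it. The number of flat points in row $y$ is $|V\cap(\mathbb Z\times[y+1])|-ny$, which again depends only on $V$. ∎

Identify $[n+1]^2$ with $(\mathbb Z/(n+1)\mathbb Z)^2$, and define
$$Ke_u=e_u-e_{u+(1,0)}+e_{u+(0,1)}+e_{u+(1,1)} .$$
This operator has an orthonormal eigenbasis with eigenvalues $P(\zeta,\eta)$, where $P=1-x+y+xy$ and $\zeta^{n+1}=\eta^{n+1}=1$.

No step from $U$ wraps around. So the minor of $K$ with rows $V$ and columns $U$ is
$$\sum_{f\in\mathcal F_V}(-1)^{\operatorname{inv}(f)+E(f)}=\pm|\mathcal F_V|,$$
by Lemma 5. The minors of a matrix $B$ are entries of $\Lambda B$. Applying (2) to $B=K/\varepsilon$, for any $\varepsilon>0$, gives
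$$|\mathcal F_V|\le\varepsilon^{n^2}\|\Lambda(K/\varepsilon)\|=\varepsilon^{-2n-1}\prod_{\zeta,\eta}\max(\varepsilon,|P(\zeta,\eta)|).$$

Sum over $V$, take logarithms, divide by $n^2$ and let $n\to\infty$. We obtain
$$h(D)\le\int_{\mathbb T^2}\log\max(\varepsilon,|P|).$$
As $\varepsilon\to0$, the right side decreases to $\int\log|P|$. Finally,
$$|P(e^{i\theta},e^{i\varphi})|^2=4-2\cos(\theta+\varphi+\pi)-2\cos(\theta-\varphi),$$
and the map $(\theta,\varphi)\mapsto(\theta+\varphi+\pi,\theta-\varphi)$ preserves Haar measure. So $\int\log|P|=m_+$, and $h(A_+)\le m_+$. Together with Section 3.1 and (3), this proves Theorem 4. ∎
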